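\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\oo}{{\mathcal O}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\da}{{\mathbb A}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{The separate terms of the Riemann--Roch formula on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf 1.} \ On a smooth projective curve, the Riemann--Roch formula determines both $h^0$ and $h^1$ for all high multiples of a divisor of non-zero degree. On a smooth projective surface $X$ over a field $k$, with canonical divisor $K$, it gives only one relation between three numbers:
\begin{equation}\label{RR}
h^0(C)-h^1(C)+h^0(K-C)=\chi(\oo_X)+\tfrac12\,C\cdot(C-K).
\end{equation}
Osipov and Parshin~\cite{OP} deduced~\eqref{RR} for finite $k$ from their two-dimensional Poisson formulas. The later adelic versions~\cite{Fe,Os,CF} and the version for normal surfaces~\cite{La2} also evaluate the alternating sum. The purpose of this note is to find the three terms separately.

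For $C=nD$ with $D$ effective, this is the classical Riemann--Roch problem. Zariski~\cite{Z} proved that $h^0(nD)$ is then a polynomial plus a bounded function. Cutkosky and Srinivas~\cite{CS} proved that the bounded function is eventually periodic in characteristic zero and over finite fields, but not over all fields. These results do not cover $h^1(nD)$ and $h^2(nD)=h^0(K-nD)$ when $-D$ is pseudo-effective. The difficulty there comes from nef divisors of square zero that are not associated with a fibration.

We treat all divisors $D$ (Theorem~\ref{T2}). In characteristic zero every $h^i(nD)$ is, for large $n$, a quasi-polynomial, that is, a polynomial with periodic coefficients. Over a finite field this is false, and we determine exactly when it fails. Over every field the deviation from a quasi-polynomial is $O(\log n)$, and this order is attained over finite fields. For finite $k$ we also obtain an exact form of~\eqref{RR}, valid in an explicit range, in which $h^1$ is replaced by terms computed on curves (Theorem~\ref{T1}). We use~\eqref{RR} as an input; the further arguments are geometric.

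We assume that $X$ is geometrically irreducible. The numbers $h^i$ do not change under extension of $k$, so we take $k$ algebraically closed, and $k=\mathbb C$ in characteristic zero. A finite field is thus replaced by $\overline{\mathbb F}_p$. We call this the \emph{finite case}. In this case every numerically trivial invertible sheaf on a projective scheme has finite order.

Fix an ample divisor $H$. We write $\equiv$ for numerical equivalence and $\kappa$ for the Iitaka dimension. For a $\Q$-divisor $G$ put $\oo(G)=\oo_X(\lfloor G\rfloor)$ and $\{G\}=G-\lfloor G\rfloor$. If $P$ is nef and $P\not\equiv0$, the Hodge index theorem gives
\begin{equation}\label{hodge}
Z\cdot P=0\ \Longrightarrow\ Z^2\le0,\ \text{ with equality only if } Z\equiv cP \text{ for some } c .
\end{equation}
We start with a known periodicity statement.

\begin{lemma}[\cite{CS}]\label{per}
Let $\mathcal F$ be a coherent sheaf on $X$, and let $T$ be a divisor of degree zero on every curve in the support of $\mathcal F$. Then $h^i(\mathcal F(mT))$ is bounded in $m$. It is eventually periodic in characteristic zero and in the finite case.
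\end{lemma}
\begin{proof}
The sheaf $\mathcal F$ lives on a projective scheme $Z$ on which $T$ is numerically trivial. The function $h^i(\mathcal F\otimes -)$ is upper semicontinuous on the algebraic group $\Pic^\tau_Z$, hence bounded. In the finite case $T|_Z$ has finite order. In characteristic zero, the set of $m$ for which the $m$-th multiple of a point of a commutative algebraic group lies in a given closed subset is eventually periodic (see~\cite{CS}; this is also a special case of~\cite{BGT}).
\end{proof}

\vspace{0.5cm}
\noindent{\bf 2.} \ Let $D$ be a pseudo-effective divisor with Zariski decomposition $D=P+N$ (see~\cite{Z,Fu1}). Thus $P$ is a nef $\Q$-divisor, $N\ge0$, and the components of $N$ are orthogonal to $P$ and have negative definite intersection matrix. One has $\kappa(D)=\kappa(P)$.

Choose $d>0$ such that $L=dP$ is integral and, if $\kappa(P)\ge0$, linearly equivalent to an effective divisor. We are free to replace $d$ by a multiple. We fix a residue $0\le r<d$ and write $n=r+md$.

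\begin{lemma}\label{red}
There is $m_0>0$ such that the divisors
$$
C_m=nP+(r+m_0d)N=C_0+mL
$$
satisfy $h^0(A+nD)=h^0(A+C_m)$ for $A\in\{0,K\}$ and all $m\ge m_0$.
\end{lemma}
\begin{proof}
Let $A_N$ be the $\Q$-divisor supported on $N$ that has the same degrees as $A$ on the components of $N$. Let $G$ be the part supported on $N$ of a member of $|A+nD|$. Then $G-A_N-nN$ has non-positive degree on every component of $N$, so it is effective by negative definiteness. Choose $m_0$ with $A_N+m_0dN\ge0$. Then $G\ge(m-m_0)dN=nD-C_m$, so this divisor is fixed in $|A+nD|$.
\end{proof}

We call a nef $\Q$-divisor $P$ \emph{isolated} if $P^2=0$, $P\not\equiv0$, and $P$ is not numerically proportional to a fibre of a morphism from $X$ onto a curve. When $P$ is not isolated, the methods of~\cite{Z,CS} suffice.

\begin{prop}\label{ord}
Suppose that $P$ is not isolated and $A\in\{0,K\}$. Then $h^0(A+nD)$ is the sum of a quasi-polynomial and a bounded function. The latter is eventually periodic in characteristic zero and in the finite case.
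\end{prop}
\begin{proof}
By Lemma~\ref{red} we may consider $h^0(A+C_0+mL)$. If $P\equiv0$, we apply Lemma~\ref{per}.

Let $P^2>0$. The curves orthogonal to $P$ form a finite negative definite configuration. Choose an effective divisor $Z$ supported on it, of negative degree on each of its curves. Then $aL-Z$ is ample for large $a$. By Fujita's vanishing theorem~\cite{Fu2} there is $b$ such that $A+C_m-bZ$ has no higher cohomology for $m\ge ab$. For these $m$ we get $h^2(A+C_m)=0$ and $h^1(A+C_m)=h^1(\oo_{bZ}(A+C_m))$. Now we use~\eqref{RR} and Lemma~\ref{per}.

Finally, let $P$ be proportional to a fibre of $f:X\to S$, where $f_*\oo_X=\oo_S$. After increasing $d$ we have $L=f^*M+T$ with $\deg M>0$ and $T\equiv0$. The sheaves $\oo(A+C_0+mT)$ form a bounded family, and hence so do their direct images $\mathcal V_m$. So there is $j_0$ with $H^1(S,\mathcal V_m(jM))=0$ for all $m$ and all $j\ge j_0$. For $m\ge j_0$ this gives
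$$
h^0(A+C_m)=h^0(A+C_0+j_0f^*M+mT)+(m-j_0)\deg M\cdot\operatorname{rk}\mathcal V_m .
$$
Lemma~\ref{per} applies to the first summand. Since $N$ is vertical, the rank of $\mathcal V_m$ is $h^0$ of $A+nD$ on the generic fibre, where $D$ has degree zero. It depends only on whether $nD$ is trivial on that fibre, and so it is periodic for $n\ge1$.
\end{proof}

\vspace{0.5cm}
\noindent{\bf 3.} \ In this section $P$ is isolated. Let $B$ be the union of all curves orthogonal to $P$. An effective divisor $\Phi\ne0$ will be called \emph{isotropic} if it is connected, has coprime multiplicities and is numerically proportional to $P$.

\begin{lemma}\label{null}
The set $B$ consists of finitely many curves. Each of its connected components is either negative definite or the support of an isotropic divisor. In the finite case there is exactly one component of the second kind if $\kappa(P)\ge0$, and none otherwise.
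\end{lemma}
\begin{proof}
By~\eqref{hodge} the intersection form is negative semidefinite on divisors supported on $B$. If such a divisor has square zero, then so do the connected components of its positive and negative parts. These are proportional to $P$ by~\eqref{hodge}, so they meet no other curve of $B$. This gives the two kinds of components. The curves in the negative definite components are numerically independent, hence finite in number.

Let $\Phi_1,\Phi_2$ be disjoint isotropic divisors. Choose $a_1,a_2>0$ such that $T=a_1\Phi_1-a_2\Phi_2$ is algebraically trivial. Then $T$ has infinite order, since otherwise a multiple of $\Phi_1$ would be a fibre of a map to $\mathbb P^1$. So such a pair does not exist in the finite case. In that case an isotropic divisor exists if and only if a multiple of $P$ is effective.

It remains to exclude a third disjoint $\Phi_3$; the argument is Totaro's~\cite{T1}. The multiples of $T$ are trivial on $\Phi_3$. Hence a non-zero abelian subvariety of the Picard variety restricts trivially to the normalized components of $\Phi_3$. The dual quotient of the Albanese variety gives a non-constant morphism from $X$ that contracts $\Phi_3$. The pull-back of an ample divisor is then orthogonal to $P$. By~\eqref{hodge} it is proportional to $P$ and the image is a curve, a contradiction.
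\end{proof}

Put $U=X\setminus B$. If $G$ is a divisor with $G\cdot P=0$, then every member of $|G|$ is supported on $B$. Therefore
\begin{equation}\label{one}
h^0(G)\le1,\qquad \dim H^0(U,\oo(G))\le1 .
\end{equation}
For such a $G$ and an isotropic $\Phi$ we also have
\begin{equation}\label{few}
\#\{\,j\ge1:\ \oo(j\Phi+G)\text{ is trivial on the scheme } j\Phi\,\}\le1+h^1(G).
\end{equation}
Indeed, $h^0(\oo(j\Phi+G)/\oo(G))$ increases strictly at every such $j$, and by~\eqref{one} it never exceeds $1+h^1(G)$.

Let $C$ be a pseudo-effective divisor with negative part $N_C$. We put
$$
b(C)=h^0\bigl(\oo(N_C-C)/\oo(-C)\bigr).
$$
Suppose that the positive part of $C$ is a positive multiple of $P$, as it is for $C=C_m$ with $m\ge1$. Let $I(C)$ be the image of $H^1(X,\oo(-C))$ in $H^1(U,\oo(-C))$. Since $h^0(-C)=0$, the sequence of cohomology with supports gives
\begin{equation}\label{split}
h^1(-C)=\dim H^1_B(\oo(-C))-\dim H^0(U,\oo(-C))+\dim I(C).
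\end{equation}

We compute the first term. For each connected component of $B$ choose an effective divisor $\Phi$ with this support. We take it isotropic if possible, and otherwise of negative degree on all its components. For real $t\ge0$ let $Z_t$ be the sum of $t\Phi$ and the part of $N_C$ supported on $\Phi$. Define
\begin{gather*}
W_t=H^0\bigl(\oo(Z_t-C)/\oo(-C)\bigr),\\
J_\Phi(C)=\{\,t>0:\ Z_t\text{ is integral and }\oo(Z_t-C)\text{ is trivial on the scheme }Z_t\,\}.
\end{gather*}
The next lemma adapts the filtration used by Mumford~\cite{Mu} for curves of canonical type.

\begin{lemma}\label{jump}
We have $\dim W_T=\dim W_0+\#\{t\in J_\Phi(C):t\le T\}$. If $\Phi$ is not isotropic, then $J_\Phi(C)$ is empty.
\end{lemma}
\begin{proof}
For a component $\Gamma$ of $\Phi$ we have $(Z_t-C)\cdot\Gamma=t\,\Phi\cdot\Gamma\le0$. The inequality is strict if $\Phi$ is not isotropic and $t>0$, which gives the second assertion.

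Let $t>0$, and let $\Gamma_t$ be the reduced union of the components of $\Phi$ whose coefficient in $Z_t$ is an integer. For small $\varepsilon>0$, the space $W_t/W_{t-\varepsilon}$ embeds into the sections of the invertible sheaf $\oo(Z_t-C)|_{\Gamma_t}$. The degree of this sheaf on $\Gamma\subset\Gamma_t$ is $t\,\Phi\cdot\Gamma-\{Z_t\}\cdot\Gamma\le0$.

A non-zero section is therefore nowhere zero on some connected component of $\Gamma_t$, and this component does not meet $\{Z_t\}$. As $\Phi$ is connected, it follows that $Z_t$ is integral and $\Gamma_t=\Phi_{\rm red}$. So $\dim W_t/W_{t-\varepsilon}\le1$, and every element of $W_t\setminus W_{t-\varepsilon}$ trivializes $\oo(Z_t-C)$ on $Z_t$. Conversely, a trivialization is such an element.
\end{proof}

The union of the spaces $W_t$ is the cohomology with support in $\Phi$. Hence
\begin{equation}\label{loc}
\dim H^1_B(\oo(-C))=b(C)+\sum_{\Phi\ \rm isotropic}\#J_\Phi(C).
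\end{equation}
From now on $\Phi$ is isotropic. Its multiplicities are coprime, so all $t$ with integral $Z_t$ lie in one class modulo $\Z$.

Let the characteristic be $p>0$, and let $o(j)\le\infty$ be the order of $\oo(\Phi)$ in $\Pic(j\Phi)$. If an invertible sheaf is trivial on a divisor $Z$, then its $p$-th power is trivial on $pZ$. So for finite $o(1)$ we have
\begin{equation}\label{order}
o(1)\mid o(j)\mid p^e\,o(1)\qquad\text{whenever } p^e\ge j .
\end{equation}
Moreover $o(j)>j$. Otherwise, with $u=o(j)$, the sheaf $\oo(p^eu\Phi)$ would be trivial on $p^eu\Phi$ for all $e$, contrary to~\eqref{few}.

If $1\le t<t'$ lie in $J_\Phi(C)$, then $\oo((t'-t)\Phi)$ is trivial on $\lfloor t\rfloor\Phi$. Thus
$$
o(\lfloor t\rfloor)\le t'-t\le\lfloor t'\rfloor<o(\lfloor t'\rfloor).
$$
At most one element of $J_\Phi(C)$ is less than $1$. Together with~\eqref{order} this yields
\begin{equation}\label{log}
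\#\{t\in J_\Phi(C):t\le T\}\le\log_pT+3\qquad(T\ge1).
\end{equation}

\begin{prop}\label{count}
The number $\#J_\Phi(C_m)$ is eventually periodic in $m$ in characteristic zero. It is at most $\log_pm+O(1)$ in characteristic $p$. In the finite case, for $r=0$, we have $\limsup_m\#J_\Phi(C_m)/\log m>0$.
\end{prop}
\begin{proof}
The divisors $Z_t$ do not depend on $m$. We may assume that some $Z_{t_0}$ is integral.

\emph{Characteristic zero.} In the group generated by $Z_{t_0}-C_0$, $\Phi$ and $L$, let $\Lambda_j$ be the subgroup of divisors trivial on $j\Phi$. The exponential identifies the kernel of $\Pic(j\Phi)\to\Pic(\Phi_{\rm red})$ with $H^1$ of the nilradical, which is torsion-free. So all the groups $\Lambda_1/\Lambda_j$ are torsion-free, and the chain stabilizes: $\Lambda_j=\Lambda$ for $j\ge j_0$. By~\eqref{few}, no non-zero multiple of $\Phi$ lies in $\Lambda$.

For each of the finitely many $t\in t_0+\Z$ with $0<t<j_0$, the condition $t\in J_\Phi(C_m)$ on $m$ defines a coset of a subgroup of $\Z$, or the empty set. For $t\ge j_0$ the condition is $Z_t-C_m\in\Lambda$. If this last relation has solutions $(t,m)$, they form a coset of a subgroup of $\Z^2$ that meets $\Z\times0$ trivially. Such a coset is a point or an arithmetic progression along which $m$ varies. So both contributions are eventually periodic.

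\emph{Characteristic $p$.} Write $P\equiv\lambda\Phi$, and let $t_1$ be the least element of $t_0+\Z$ with $t_1\ge n\lambda$. The elements $t\le t_1$ are bounded in number by~\eqref{log}. Put $G=Z_{t_1}-C_m$. If $t>t_1$ lies in $J_\Phi(C_m)$, then $j=t-t_1$ is counted in~\eqref{few}. As $m$ varies, $G$ runs through finitely many numerical classes, so $h^1(G)$ is bounded.

\emph{The finite case.} Here $L\sim l\Phi$ for an integer $l>0$. Since $r=0$, the divisor $Z_0$ is integral. Choose an integer $a$ with $Z_0\le a\Phi$. A positive integer $t$ lies in $J_\Phi(C_m)$ as soon as $o(t+a)$ divides $ml-t$. Put
$$
u_1=l,\qquad u_{j+1}=u_j+l\,o(u_j+a).
$$
For $m=u_j/l$, all of $u_1,\dots,u_j$ lie in $J_\Phi(C_m)$. By~\eqref{order} we have $o(t)\le p\,o(1)\,t$, so $u_j$ grows at most exponentially in $j$.
\end{proof}

\vspace{0.5cm}
\noindent{\bf 4.} \ We turn to the last term of~\eqref{split}. As in Mumford's proof of the Kodaira--Ramanujam vanishing theorem (see~\cite{R}), we regard a cohomology class as a bundle of rank two. Let $Y$ be a smooth projective surface with ample divisor $H_Y$, and let $M\not\equiv0$ be a nef divisor on $Y$. A class $\eta\in H^1(Y,\oo(-2M))$ defines an extension
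$$
0\longrightarrow\oo(-M)\longrightarrow V_\eta\longrightarrow\oo(M)\longrightarrow0,\qquad c_1(V_\eta)=0,\quad c_2(V_\eta)=-M^2 .
$$
Stability will mean slope stability with respect to $H_Y$. When $M^2=0$ the bundle can be stable, and this is the case that needs new arguments.

\begin{lemma}\label{unst}
If $V_\eta$ is not stable, there is a divisor $Z\ge0$ such that $\eta$ maps to zero in $H^1(Y,\oo(Z-2M))$, $M\cdot Z=0$, and $Z\equiv cM$ with $0\le c\le1$.
\end{lemma}
\begin{proof}
Take a saturated invertible subsheaf of degree $\ge0$. It maps non-trivially to $\oo(M)$, so it is $\oo(M-Z)$ with $Z\ge0$, and the extension splits over it. Computing $c_2$ gives $(M-Z)^2\ge M^2\ge0$. Thus $M-Z$ and $M$ lie in the closed positive cone, and the Hodge index theorem gives $(M-Z)\cdot M\ge M^2$. Hence $M\cdot Z=0$ and $Z^2\ge0$. Now~\eqref{hodge} gives $Z\equiv cM$, and $(M-Z)\cdot H_Y\ge0$ gives $c\le1$.
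\end{proof}

Two standard devices let us pass to integral divisors. Let $\mu$ be the largest $H$-degree of an invertible subsheaf of $\Omega^1_X$.

\begin{lemma}\label{cover}
Let $G$ be a $\Q$-divisor on $X$.

1) Suppose that the denominators of $G$ are invertible in $k$. Then there is a surjective morphism $g:Y\to X$ from a smooth projective surface, of degree invertible in $k$, with $g^*G$ integral. For every $\Q$-divisor $G'$ and every open $X'\subset X$, the map $H^1(X',\oo(G'))\to H^1(g^{-1}X',\oo(g^*G'))$ is injective.

2) Let the characteristic be $p$, and let $\Gamma$ be a reduced divisor containing the support of $\{G\}$. If $G\cdot H>0$ and $(pG-\Gamma)\cdot H>\mu$, then all the Frobenius maps $F^e:H^1(X,\oo(-G))\to H^1(X,\oo(-p^eG))$ are injective.
\end{lemma}
\begin{proof}
1) Let $u$ be the common denominator. Adjoin $u$-th roots of finitely many local equations of $uG$, normalize and resolve. The trace splits $\oo(G')\to g_*\oo(g^*G')$, and $H^1$ of a direct image embeds into $H^1$ upstairs.

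2) The differential embeds the cokernel of $F:\oo(-G)\to\oo(-pG)$ into $\Omega^1_X(\Gamma-\lceil pG\rceil)$. By assumption this sheaf has no sections. The assumption also holds for $pG$, so we can iterate.
\end{proof}

Consider the finite case. Let $P\not\equiv0$ be a nef $\Q$-divisor with $\kappa(P)\ne1$. If $\kappa(P)=0$, then $P$ is isolated and $P\sim_\Q\lambda\Phi$ for the isotropic divisor $\Phi$. In this case we put $P'=P-\frac\lambda2\Phi$. Otherwise we put $P'=P$. Let $\Gamma$ be the reduced support of $\{P'\}$.

\begin{prop}\label{van}
In the finite case, suppose that
\begin{equation}\label{range}
(pP'-\Gamma)\cdot H>\mu .
\end{equation}
Then the map $H^1(X,\oo(-P))\to H^1(X,\oo(-P'))$ is zero.
\end{prop}

For $P^2>0$, vanishing theorems of this kind are known: see~\cite{Ta,En}, and~\cite{Mi} in characteristic zero. Our interest is in $P^2=0$.

\begin{proof}
By Lemma~\ref{cover} we can choose $a$ and $g:Y\to X$ of degree prime to $p$ such that $M=g^*(p^aP/2)$ is integral. Let $\xi\in H^1(X,\oo(-P))$ and $\eta=g^*F^a\xi$.

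Suppose that all the bundles $F^{e*}V_\eta=V_{F^e\eta}$ are stable. Bogomolov's inequality $c_1^2\le4c_2$ holds for strongly semistable bundles of rank two~\cite{La1}, so $M^2=0$. Our bundles then have zero Chern classes, and hence form a bounded family~\cite{La1}. They are all defined over one finite field, so two of them are isomorphic.

A bundle isomorphic to one of its Frobenius pull-backs becomes trivial on a finite \'etale cover~\cite{LS}. On such a cover the quotient $\oo(p^eM)$ is generated by sections, for some $e$. This gives $\kappa(P)=1$, which is excluded.

So Lemma~\ref{unst} applies to some $F^e\eta$. It gives an effective divisor $Z\sim_\Q\frac c2\,p^{a+e}g^*P$ with $c\le1$ and $M\cdot Z=0$. If $\kappa(P)$ is $2$ or $-\infty$, then $Z=0$. If $\kappa(P)=0$, the effective representative is unique, so $Z=\frac c2\,p^{a+e}\lambda\,g^*\Phi$. In all cases $Z\le p^{a+e}g^*(P-P')$.

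Thus the image of $\xi$ in $H^1(X,\oo(-P'))$ is killed by $g^*F^{a+e}$. By both parts of Lemma~\ref{cover} it is zero.
\end{proof}

We return to an arbitrary field and to the divisors $C_m$.

\begin{prop}\label{glob}
Let $P$ be isolated. Then $\dim I(C_m)=O(\log m)$. In characteristic zero and in the finite case, $\dim I(C_m)$ is eventually constant.
\end{prop}
\begin{proof}
By~\eqref{one} we have $\kappa(P)\le0$. If $\kappa(P)=0$, a section of $\oo(L)$ gives maps $\oo(-C_{m+1})\to\oo(-C_m)$ that are isomorphisms on $U$. The finite-dimensional spaces $I(C_m)$ then form a decreasing sequence, which stabilizes.

Let $\kappa(P)=-\infty$. The map defining $I(C_m)$ factors through $H^1(X,\oo(-nP))$. In the finite case this group is zero for large $n$ by Proposition~\ref{van}.

In the other cases choose $g:Y\to X$ by Lemma~\ref{cover} so that $M=g^*(p^aP/2)$ is integral, omitting the factor $p^a$ in characteristic zero. Then $\kappa(M)=-\infty$. Only finitely many curves are orthogonal to $M$, so $M$ is isolated. Let $B_Y$ be their union.

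\emph{Characteristic zero.} We claim that for large $n$ no class in $H^1(Y,\oo(-2nM))$ defines a stable bundle. Suppose that there are such stable bundles $V_n$ for infinitely many $n$. They have zero Chern classes, so they carry flat unitary connections by Donaldson's theorem~\cite{Do}. The second fundamental form of $\oo(-nM)\subset V_n$ is a holomorphic map
$$
\theta_n:\oo(-2nM)\longrightarrow\Omega^1_Y .
$$
The semipositive form $\gamma_n=\frac{i}{2\pi}\theta_n\wedge\bar\theta_n$, computed with the induced metrics, represents the class of $nM$. In particular $\theta_n\ne0$. Let $R_n\ge0$ be the divisorial part of the zero scheme of $\theta_n$. The form $\gamma_n$ vanishes along $R_n$, so $R_n$ is supported on $B_Y$.

Since $\int\gamma_n\wedge\gamma_{n'}=nn'M^2=0$, we have $\theta_n\wedge\theta_{n'}=0$. Hence the images of all the $\theta_n$ have the same saturation in $\Omega^1_Y$, and
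$$
R_n-2nM\sim R_{n'}-2n'M .
$$
As $B_Y$ has finitely many components, there are $n<n'$ with $R_n\le R_{n'}$. Then $2(n'-n)M$ is effective, a contradiction. This proves the claim.

For large $n$, Lemma~\ref{unst} now shows that the pull-back of any $\xi\in H^1(X,\oo(-nP))$ vanishes outside an effective divisor $Z\equiv cM$. Each connected component of $Z$ has square zero, so it is not contracted by $g$, and its image is a connected curve in $B$. Thus $g^*\xi$ vanishes on $g^{-1}U$, and $\xi|_U=0$ by Lemma~\ref{cover}. So $I(C_m)=0$.

\emph{Characteristic $p$.} By Lemma~\ref{cover}, for large $n$ we have $h^1(\oo(-nP))\le\dim E_n$, where $E_n=H^1(Y,\oo(-2nM))$.

Suppose that no class in $E_n$ gives a stable bundle. By Lemma~\ref{unst}, $E_n$ is then a quotient of $H^1_{B_Y}(\oo(-2nM))$. Its dimension is $O(\log n)$ by~\eqref{loc} and Proposition~\ref{count}, applied on $Y$.

Otherwise the stable classes form a non-empty open subset of $E_n$. Stable bundles of rank two with zero Chern classes form a bounded family. So on a smaller non-empty open subset, the family $V_\eta$ is induced by a morphism to a Quot scheme $\mathcal Q$ that does not depend on $n$. Since $H^0(Y,\oo(2nM))=0$, an isomorphism $V_\eta\simeq V_{\eta'}$ preserves $\oo(-nM)$, and hence $\eta$ and $\eta'$ are proportional. The fibres of our morphism thus have dimension at most one, and $\dim E_n\le\dim\mathcal Q+1$.
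\end{proof}

\vspace{0.5cm}
\noindent{\bf 5.} \ We first combine Proposition~\ref{van} with Lemma~\ref{jump}. Let $C$ have positive part $P$, and suppose that $P$ satisfies the hypotheses of that proposition. We have $\oo(-C)\subset\oo(-P)\subset\oo(-P')$, and $H^0(X,\oo(-P'))=0$. Therefore
$$
H^1(X,\oo(-C))=H^0\bigl(\oo(-P')/\oo(-C)\bigr).
$$
The dimension of the right side is $b(C)$ if $\kappa(C)\ne0$. If $\kappa(C)=0$, it is given by Lemma~\ref{jump} with $T=\lambda/2$. Inserting this into~\eqref{RR} for $-C$ and using~\eqref{log}, we get the following.

\begin{Th}\label{T1}
Let $X$ be a smooth projective surface over a finite field of characteristic $p$. Let $C$ be a pseudo-effective divisor with $\kappa(C)\ne1$, whose positive part $P\not\equiv0$ satisfies~\eqref{range}. Then $h^1(-C)=b(C)+s(C)$ and
$$
h^0(K+C)=\chi(\oo_X)+\tfrac12\,C\cdot(C+K)+b(C)+s(C).
$$
Here $s(C)=0$ if $\kappa(C)\ne0$. If $\kappa(C)=0$ and $P\sim_\Q\lambda\Phi$, then
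$$
s(C)=\#\{t\in J_\Phi(C):t\le\lambda/2\}\le3+\log_p\max(1,\lambda).
$$
\end{Th}

Condition~\eqref{range} holds for all high multiples of a given divisor with $P\not\equiv0$. For nef $C$ we have $b(C)=0$.

In the notation of~\cite[\S4]{OP}, put $Z=\lfloor C-P'\rfloor$ and let $q$ be the order of the ground field. Then $q^{b(C)+s(C)}$ is the number of points of the discrete group $\da_{1,Z-C}/\da_{1,-C}$ in the compact group $\da_{2,Z-C}/\da_{2,-C}$. So the term $h^1(-C)$ has become a one-dimensional adelic sum on the curve $Z$.

\begin{Th}\label{T2}
Let $X$ be a smooth projective surface over a field $k$, and let $D$ be an arbitrary divisor on $X$.

1) There are quasi-polynomials $Q_0,Q_1,Q_2$ of degree at most two such that
$$
h^0(nD)=Q_0(n)+O(1),\qquad h^i(nD)=Q_i(n)+O(\log n)\quad(i=1,2).
$$

2) If $k$ has characteristic zero, then each $h^i(nD)$ is a quasi-polynomial for large $n$.

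3) If $k$ is finite of characteristic $p$, then each $h^i(nD)$ is a quasi-polynomial for large $n$, with exactly one exception. The exception occurs when $i\in\{1,2\}$, $\kappa(-D)=0$, and the positive part of $-D$ is not numerically trivial. In that case
$$
0<\limsup_{n\to\infty}\frac{h^i(nD)-Q_i(n)}{\log_pn}\le1 .
$$
\end{Th}
\begin{proof}
We have $h^2(nD)=h^0(K+n(-D))$, and $h^1(nD)$ is determined by~\eqref{RR}. So it is enough to study $h^0(nD)$ and $h^0(K+nD)$ for every $D$, keeping in mind the change of sign in part~3). Both vanish for large $n$ if $D$ is not pseudo-effective. If the positive part $P$ of $D$ is not isolated, we apply Proposition~\ref{ord}.

Let $P$ be isolated. By~\eqref{one}, the numbers $h^0(nD)$ and $\dim H^0(U,\oo(-nD))$ are at most $1$. Each of them is non-zero on a subsemigroup of the positive integers, so both are eventually periodic. Lemma~\ref{red} and formulas~\eqref{split} and~\eqref{loc} give, for large $m$,
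\begin{multline*}
h^0(K+nD)=\chi(\oo(-C_m))+b(C_m)-\dim H^0(U,\oo(-nD))\\
+\dim I(C_m)+\sum_{\Phi\ \rm isotropic}\#J_\Phi(C_m).
\end{multline*}
The first term is a polynomial in $m$ by~\eqref{RR}. Lemma~\ref{per} applies to the second, because $b(C_m)=h^0(\mathcal F(-mL))$ for the fixed sheaf $\mathcal F=\oo(-rP)/\oo(-C_0)$, which is supported on $B$. The last two terms are described by Propositions~\ref{glob} and~\ref{count}. This proves parts~1) and~2).

In the finite case, the first four terms add up to a quasi-polynomial for large $m$. By Lemma~\ref{null}, the last sum is empty unless $\kappa(P)=0$, and then it has one summand. Conversely, $\kappa(P)=0$ and $P\not\equiv0$ imply in this case that $P$ is isolated. Proposition~\ref{count} gives both bounds in part~3). An unbounded function of order $O(\log n)$ is not eventually a quasi-polynomial, so part~3) follows.
\end{proof}

The exception in part~3) does occur, so the error term in part~1) is optimal. Totaro~\cite{T2} constructed, on surfaces over finite fields, smooth curves $\Phi$ with $\Phi^2=0$ no multiple of which moves. For such a curve Theorem~\ref{T1} reads
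$$
h^1(-n\Phi)=\#\{\,t\in\Z:\ 1\le t\le n/2,\ \ o(t)\mid n-t\,\}\qquad(n\gg0),
$$
and this function is unbounded.

Theorem~\ref{T2} covers the three terms of~\eqref{RR} for the multiples of every divisor. We have not determined $h^i(A+nD)$ for an arbitrary fixed divisor $A$ when the positive part of $D$ is isolated.

\begin{thebibliography}{99}

\bibitem{BGT} J. Bell, D. Ghioca, T. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010).

\bibitem{CS} S. D. Cutkosky, V. Srinivas, \emph{On a problem of Zariski on dimensions of linear systems}, Ann. of Math. 137 (1993), 531--559.

\bibitem{CF} W. Czerniawska, I. Fesenko, \emph{Selective integration on higher adeles and the Euler characteristic of surfaces}, arXiv:2511.20012.

\bibitem{Do} S. K. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.

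\bibitem{En} M. Enokizono, \emph{Vanishing theorems and adjoint linear systems on normal surfaces in positive characteristic}, Pacific J. Math. 324 (2023).

\bibitem{Fe} I. Fesenko, \emph{Geometric adeles and the Riemann--Roch theorem for $1$-cycles on surfaces}, Mosc. Math. J. 15 (2015), 435--453.

\bibitem{Fu1} T. Fujita, \emph{On Zariski problem}, Proc. Japan Acad. Ser. A 55 (1979), 106--110.

\bibitem{Fu2} T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, Lecture Notes in Math. 1016 (1983), 519--528.

\bibitem{LS} H. Lange, U. Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. 156 (1977), 73--83.

\bibitem{La1} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem{La2} A. Langer, \emph{Intersection theory and Chern classes on normal varieties}, arXiv:2210.08766; part II, arXiv:2611.21118.

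\bibitem{Mi} Y. Miyaoka, \emph{On the Mumford--Ramanujam vanishing theorem on a surface}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers (1979), 239--247.

\bibitem{Mu} D. Mumford, \emph{Enriques' classification of surfaces in char $p$, I}, Global Analysis, Univ. Tokyo Press, 1969, 325--339.

\bibitem{Os} D. V. Osipov, \emph{Central extensions and the Riemann--Roch theorem on algebraic surfaces}, Sb. Math. 213 (2022), 671--693.

\bibitem{OP} D. V. Osipov, A. N. Parshin, \emph{Harmonic analysis and the Riemann--Roch theorem}, arXiv:1107.0408.

\bibitem{R} M. Reid, \emph{Bogomolov's theorem $c_1^2\le4c_2$}, Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977), 623--642.

\bibitem{Ta} H. Tanaka, \emph{The X-method for klt surfaces in positive characteristic}, J. Algebraic Geom. 24 (2015).

\bibitem{T1} B. Totaro, \emph{The topology of smooth divisors and the arithmetic of abelian varieties}, Michigan Math. J. 48 (2000), 611--624.

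\bibitem{T2} B. Totaro, \emph{Moving codimension-one subvarieties over finite fields}, Amer. J. Math. 131 (2009), 1815--1833.

\bibitem{Z} O. Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. 76 (1962), 560--615.

\end{thebibliography}

\end{document}
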